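\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\GSA}{\mathrm{GSA}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OU}{\mathsf T_\rho}
\DeclareMathOperator*{\E}{\mathbf E}
\DeclareMathOperator{\sgn}{sign}
\allowdisplaybreaks

\title{Optimal Statistical Query Bounds for Learning Truncated Gaussians}
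\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Statistical Query (SQ) complexity of estimating the mean of $\cN(\mu,I_d)$ to Euclidean error $\eps$ when the distribution is truncated to an unknown set of mass at least $\alpha$ and Gaussian surface area at most $\Gamma$. For $\Gamma\ge1$, $\eps\le(\alpha/2)^{O(1)}$ and $d\ge\poly(\Gamma/\eps)$, the complexity is
\[
d^{\,\Theta(\Gamma^2/(\alpha^4\eps^2))},
\]
with no logarithmic factors in the exponent. For constant $\Gamma$ and $\alpha$, this raises the lower bound $d^{\Omega(\eps^{-0.15})}$ of Diakonikolas, Kane, Pittas and Zarifis to $d^{\Omega(\eps^{-2})}$. Our hard sets form a class of polynomial VC dimension, so polynomially many samples suffice information-theoretically. The matching upper bound comes from a new algorithm whose sample complexity and running time obey the same bound. We also improve the exponent $0.15$ to $2/3$ for the unions of rectangles considered in the earlier work.
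\end{abstract}

\section{Introduction}

This paper concerns the computational cost of estimation from \emph{truncated} data, where a draw is recorded only if it lands in a fixed set $S$. The one-dimensional Gaussian case occupied Galton, Pearson and Fisher; see \cite{Coh91} for the classical theory. The algorithmic study of the high-dimensional case began with \cite{DGTZ18}. That work estimates the parameters in polynomial time given a membership oracle for $S$, and shows that consistent estimation is impossible if $S$ is unknown and arbitrary.

We consider an unknown but structured set. The input is the distribution $\cN(\mu,I_d)$ conditioned on a set $S$ of mass at least $\alpha$, and the output should be within distance $\eps$ of $\mu$. Kontonis, Tzamos and Zampetakis \cite{KTZ19} proved two upper bounds for this task:
\begin{enumerate}
\item For a class of sets of VC dimension $v$, an inefficient estimator succeeds with $\poly(1/\alpha)\,\tilde O(v/\eps+d^2/\eps^2)$ samples.
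\item For sets of Gaussian surface area at most $\Gamma$, time and sample size $d^{\Gamma^2\poly(1/\alpha,1/\eps)}$ suffice.
\end{enumerate}
Diakonikolas, Kane, Pittas and Zarifis \cite{DKPZ24} showed that Statistical Query (SQ) algorithms cannot close the gap between these bounds. For a class with constant mass, constant surface area and polynomial VC dimension, they proved an SQ lower bound of $d^{\Omega(\eps^{-0.15})}$.

Later work has mostly concerned algorithms. The second bound above was extended to general Gaussians and exponential families in \cite{LMZ24,LMZ26}, again with an exponent polynomial in $1/\eps$. Polynomial time is achievable for halfspaces \cite{LMZ24,LSSW26}, for axis-aligned boxes \cite{LMZ24}, and for sets whose boundary lies in the zero set of a constant-degree polynomial \cite{VW26}. The last paper also shows, for each fixed $k\ge4$, that degree-$k$ polynomial threshold functions require $d^{\Omega(k)}$ samples at constant accuracy. To our knowledge, the dependence on $\eps$ in \cite{DKPZ24} has not been improved, and the exponent was known only up to a polynomial. This leaves the following question:
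\begin{center}
\emph{What is the correct exponent of $d$, as a function of the accuracy,\\ the surface area and the mass?}
\end{center}
We answer it in the SQ model, up to a constant factor.

\subsection{Our Results}

\noindent{\bf SQ Model Basics}\quad An SQ algorithm \cite{Kea98,FGR+13} sees its input distribution only through adaptive calls to the following oracle.

\begin{definition}[STAT Oracle]
For a distribution $D$ on $\R^d$ and a tolerance $\tau>0$, the oracle $\mathrm{STAT}(\tau)$ takes a function $f:\R^d\to[-1,1]$ and may return any number within $\tau$ of $\E_D[f]$.
\end{definition}

Simulating a query takes about $1/\tau^2$ samples, so the tolerance models sample size and the number of queries models time.

\medskip
\noindent{\bf Main Result}\quad Let $\cF(\Gamma,\alpha)$ consist of the truncated Gaussians $\cN(\mu,I,S)$ such that, under $\cN(\mu,I)$, the set $S$ has mass at least $\alpha$ and surface area at most $\Gamma$. In our lower bounds, the surface area bound also holds under $\cN(0,I)$. Throughout the paper,
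\[
K:=\frac{\Gamma^2}{\alpha^4\eps^2}.
\]

\begin{theorem}[Optimal SQ Lower Bound]\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. Let $\Gamma\ge1$, $0<\alpha\le0.9$, $0<\eps\le c$ and $K\le d^c$. There is a class $\cC$ of subsets of $\R^d$, of VC dimension $O(dK^2\log^2d)$, with this property. If an SQ algorithm estimates $\mu$ to error $\eps$ with probability $2/3$ on every $\cN(\mu,I,S)\in\cF(\Gamma,\alpha)$ with $S\in\cC$, then it uses $2^{d^{\Omega(1)}}$ queries or a query of tolerance $d^{-\Omega(K)}$.
\end{theorem}

By the first bound of \cite{KTZ19}, these instances can be solved with $\poly(d,K)$ samples. The next theorem shows that the exponent is optimal in all three parameters simultaneously.

\begin{theorem}[Matching Upper Bound]\label{thm:upper}
There is an absolute constant $C$ such that the following holds for $d\ge2$, $\Gamma\ge1$, $0<\alpha\le1$ and $0<\eps\le(\alpha/2)^C$. Given $d^{O(K)}$ samples from any $\cN(\mu,I,S)\in\cF(\Gamma,\alpha)$, one can estimate $\mu$ to error $\eps$ with probability $0.9$ in time $d^{O(K)}$. If $\mu$ has norm at most $d^K$, the samples can be replaced by $d^{O(K)}$ statistical queries of tolerance $d^{-O(K)}$.
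\end{theorem}

For constant $\alpha$, the restriction on $\eps$ costs only a constant factor in the exponent.

The sets in Theorem~\ref{thm:main} are polyhedral, but have many facets. The theorem of \cite{DKPZ24} concerns complements of unions of $k^2$ rectangles, and gives tolerance $d^{-\Omega(k)}$ for $k\le c\,\eps^{-0.15}$. The case $r=2$ of the next result extends that statement to $k\le c\,\eps^{-2/3}$. As in their construction, a rectangle is a product of possibly unbounded intervals in some orthonormal basis.

\begin{theorem}[Unions of Rectangles]\label{thm:rect}
For each integer $r\ge2$ there is $c=c(r)>0$ such that the following holds whenever
\[
1/c\le k\le\min\big\{c\,\eps^{-(2r-2)/(2r-1)},\,d^c\big\}.
\]
Suppose an SQ algorithm estimates $\mu$ to error $\eps$ with probability $2/3$ on every $\cN(\mu,I,S)\in\cF(1,3/4)$ for which $S$ is the complement of a union of at most $k^r$ rectangles. Then it uses $2^{d^{\Omega(1)}}$ queries or a query of tolerance $d^{-\Omega(k)}$.
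\end{theorem}

We do not claim that the range of $k$ in Theorem~\ref{thm:rect} is optimal. Appendix~\ref{app:lowdeg} gives the analogue of Theorem~\ref{thm:main} for low-degree polynomial tests.

\subsection{Overview of Techniques}

The approach of \cite{DKPZ24}, following \cite{DKS17}, is to construct a low-dimensional truncated Gaussian that matches $k$ moments with $\cN(0,I)$ and to hide it in a random subspace. Such a construction cannot prove Theorem~\ref{thm:main}. Polynomials of degree $k$ probe the distribution at distance $\sqrt k$ from the origin, where a shift by $\eps$ changes the density by a factor $1+\eps\sqrt k$. So mass $\eps\sqrt k$ must be deleted, and this forces $k=O(\Gamma/\eps)$ (Proposition~\ref{prop:barrier}).

We instead reveal the direction $x$ of the mean and truncate under both hypotheses. (The sample lower bound of \cite{VW26} also uses two means on a known line.) The null distribution is $\cN(0,I)$ restricted to a slab $|x|\le w$, where $w\approx\alpha$. On this slab, $\cN(\eps e_1,I)$ becomes the null if each point is kept with probability $e^{-\eps(x+w)}$. This deletes a fraction of at most $\delta\approx\alpha\eps$, whatever $k$ is. It remains to simulate the random deletion with a deterministic set, using hidden coordinates as the source of randomness.

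Call a set \emph{$k$-balanced} if conditioning on it preserves the first $k$ Gaussian moments. Our main ingredient is a $k$-balanced set $U$ of mass $\delta$ and surface area $O(\delta\sqrt k)$, which is the least possible. To build it, we cut $\R^{O(k)}$ into exponentially small cells of total surface area $O(\sqrt k)$. The cuts are random halfspaces, as in Nazarov's polytope \cite{Naz03}, applied one after another, as in ball carving \cite{CCG+98}. A basic solution of a linear program then selects the cells. Inside $U$, further balanced sets serve as binary digits and tune the deletion probability. The total surface area is at most $0.8+O(w\delta\sqrt k)$, which allows $k\approx K$.

Theorem~\ref{thm:rect} keeps the product construction of \cite{DKPZ24}. Its new ingredient is that $O(k)$ intervals can match $k$ moments with surface area $O(\sqrt k)$ instead of $O(k)$. It also uses the fact that deletion probabilities of order $\eps\sqrt k$ can conceal a shift by $\eps$ from $k$ moments. This was shown up to a logarithmic factor in \cite{DKP26}; see also \cite{VPHK26}. We derive it by duality, in the spirit of \cite{DKPZ21}.

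Our algorithm starts, like that of \cite{KTZ19}, from the low-degree Hermite expansion of the density. Like that of \cite{LMZ24}, it learns the set before making its final estimate. The best bound we know for $L^1$ polynomial approximation \cite{PSW26} would lose a logarithm in the exponent. We avoid this loss by thresholding an $L^2$ approximation, as \cite{KOS08} do for noiseless labeled examples. We then fit the mean by $L^1$ regression, after smoothing at a scale where the unknown high-degree terms are negligible.

\section{Preliminaries}\label{sec:prelims}

\noindent{\bf Basic Notation}\quad We write $|\cdot|$ for the Euclidean norm, $\gamma$ for the standard Gaussian measure in any dimension, and $\phi,\Phi$ for the univariate Gaussian density and distribution function. Unless indicated otherwise, expectations of functions and the norms $\|\cdot\|_q$ are taken under $\gamma$. The density of $\cN(\mu,I)$ relative to $\gamma$ is $\omega_\mu(x)=\exp(\langle\mu,x\rangle-|\mu|^2/2)$. We write $\cN(\mu,I,S)$ for $\cN(\mu,I)$ conditioned on $S$, and $f^{\le k}$ for the projection of $f$ onto polynomials of degree at most $k$.

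\begin{definition}[Balanced Set]
A set $U$ is $k$-balanced if $\E[\1_Up]=\gamma(U)\E[p]$ for all polynomials $p$ of degree at most $k$.
\end{definition}

Complements, disjoint unions and Cartesian products of $k$-balanced sets are $k$-balanced.

\begin{definition}[Gaussian Surface Area]
For a Borel set $S$, let
\[
\GSA_\mu(S)=\liminf_{t\downarrow0}\ t^{-1}\Pr_{X\sim\cN(\mu,I)}[X\notin S,\ \mathrm{dist}(X,S)\le t],\qquad \GSA=\GSA_0.
\]
\end{definition}

A set is \emph{polyhedral} if it is a Boolean combination of finitely many halfspaces. We always replace such a set by the closure of its interior, which changes it by a null set. Its surface area is then the integral of the Gaussian density over its boundary. On polyhedral sets, surface area is therefore invariant under complements and subadditive under unions, and
\begin{equation}\label{eq:product}
\GSA(A\times B)=\GSA(A)\gamma(B)+\gamma(A)\GSA(B).
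\end{equation}
Suppose the coordinates are split into blocks, and let $S^{(i)}$ be the slice of $S$ obtained by fixing all blocks except the $i$-th at random. Then
\begin{equation}\label{eq:slice}
\GSA(S)\le\sum_i\E\big[\GSA(S^{(i)})\big].
\end{equation}
Indeed, let $\nu=(\nu_i)_i$ be the unit normal. By the coarea formula, the $i$-th term is the Gaussian integral of $|\nu_i|$ over $\partial S$, and $\sum_i|\nu_i|\ge1$. By translation, both formulas apply to Gaussians with any mean.

Let $\OU f(x)=\E_{G\sim\gamma}f(\rho x+\sqrt{1-\rho^2}\,G)$. This operator is self-adjoint, contracts $L^1$, and multiplies the degree-$j$ Hermite component by $\rho^j$. If $X,Y$ are $\rho$-correlated standard Gaussian vectors and $\rho=1-1/k$, then $2(1-\rho^j)\ge1$ for $j>k$, so
\begin{equation}\label{eq:tail}
\|f-f^{\le k}\|_2^2\le\E\big[(f(X)-f(Y))^2\big].
\end{equation}

\begin{fact}[{\cite{Led94}; \cite[Corollary 14]{KOS08}}]\label{fact:ns}
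For $\rho$-correlated standard Gaussian vectors $X,Y$ with $0\le\rho\le1$, we have $\Pr[\1_S(X)\ne\1_S(Y)]\le2\sqrt{1-\rho}\;\GSA(S)$.
\end{fact}

\begin{fact}[Weighted Markov--Bernstein inequality \cite{Fre77}]\label{fact:freud}
There is an absolute constant $C_F$ such that $\|p'\|_1\le C_F\sqrt k\,\|p\|_1$ for every univariate polynomial $p$ of degree at most $k$.
\end{fact}

The next fact belongs to the classical Markov--Krein moment theory. Variants appear in \cite{DKZ20,DKPZ24}, and Appendix~\ref{app:prelims} has a short proof.

\begin{fact}\label{fact:mk}
Let $J\subseteq\R$ be an interval, $f:J\to(0,1)$ measurable, and $k\ge0$. There is a union of intervals $T\subseteq J$, with at most $k+1$ endpoints in the interior of $J$, such that $\int_J(\1_T-f)p\,d\gamma=0$ whenever $\deg p\le k$.
\end{fact}

\noindent{\bf Additional Background on the SQ Model}\quad Write $\chi_D(P,P')=\E_D[\frac{dP}{dD}\frac{dP'}{dD}]-1$ and $\chi^2(P,D)=\chi_D(P,P)$. Let $A$ be a distribution on $\R^n$ and let $V\in\R^{n\times d}$ have orthonormal rows. We denote by $P_{A,V}$ the distribution with density $u\mapsto\frac{dA}{d\gamma}(Vu)$ relative to $\gamma$.

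\begin{fact}[{\cite{DKPZ21}; see \cite[Appendix A]{DKPZ24}}]\label{fact:hidden}
\leavevmode
\begin{enumerate}
\item If $A$ matches the moments of $\gamma$ up to degree $k$, then $|\chi_\gamma(P_{A,V},P_{A,V'})|\le\|V'V^\top\|_\op^{k+1}\chi^2(A,\gamma)$.
\item If $n<d^{1/10}$, there is a set of $2^{d^{\Omega(1)}}$ matrices in $\R^{n\times d}$ with orthonormal rows in which all distinct $V,V'$ satisfy $\|V'V^\top\|_\op=O(d^{-1/10})$.
\end{enumerate}
\end{fact}

The following is the pairwise correlation bound of \cite{FGR+13}, in a form that we verify in Appendix~\ref{app:prelims}.

\begin{fact}\label{fact:sq}
Suppose that $\chi_D(P_V,P_V)\le3$ and $|\chi_D(P_V,P_{V'})|\le\kappa$ for all distinct $V,V'$ in a finite set $\cV$. An SQ algorithm with tolerance at least $2\sqrt\kappa$ that distinguishes $D$ from $\{P_V\}_{V\in\cV}$ with probability $2/3$ makes at least $\kappa|\cV|/3$ queries.
\end{fact}

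\section{Optimal SQ Lower Bound For Truncated Gaussians}\label{sec:lower}

We deduce Theorem~\ref{thm:main} from the hardness of a testing problem.

\begin{theorem}[Hypothesis Testing Hardness]\label{thm:test}
For a sufficiently small constant $c>0$, let $\Gamma\ge1$, $0<\alpha\le0.9$, $0<\eps\le c$ and $K\le d^c$. There is a class $\cC=\{S_0\}\cup\{S_V\}_{V\in\cV}$ of VC dimension $O(dK^2\log^2d)$ such that all the following distributions lie in $\cF(\Gamma,\alpha)$:
\begin{enumerate}
\item Null Hypothesis: $D_0=\cN(0,I,S_0)$.
\item Alternative Hypothesis: $P_V=\cN(\eps e_1,I,S_V)$ for some $V\in\cV$.
\end{enumerate}
An SQ algorithm that distinguishes the hypotheses with probability $2/3$ uses $2^{d^{\Omega(1)}}$ queries or a query of tolerance $d^{-\Omega(K)}$.
\end{theorem}

An estimate with error $\eps$ distinguishes the means $0$ and $3\eps e_1$. Hence Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:test} with $3\eps$ in place of $\eps$. The sets $S_V$ will be rotated copies of the following set.

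\begin{proposition}\label{prop:set}
Let $0<\alpha\le0.9$, $0<\eps\le0.03$ and $w=3\alpha$. Let $k,M$ be positive integers with $2^{-k}\le6\alpha\eps$. There are $n=O(k)+M$ and a polyhedral set $S^*\subseteq[-w,w]\times\R^n$, defined by $2^{O(k+M)}$ halfspaces, such that the following hold for $(x,v)\sim\cN(\eps e_1,I,S^*)$.
\begin{enumerate}
\item For almost every $x\in[-w,w]$, the conditional law $A_x$ of $v$ matches the moments of $\gamma$ up to degree $k$, and $\chi^2(A_x,\gamma)\le1$.
\item The density $R$ of $x$ relative to $\cN(0,1,[-w,w])$ satisfies $|R-1|\le2^{-M}$.
\item The mass of $S^*$ under $\cN(\eps e_1,I)$ is at least $\alpha$.
\item For every $t\in\R$, $\GSA_{te_1}(S^*)\le0.8+O(\alpha^2\eps\sqrt k)$.
\end{enumerate}
\end{proposition}

The construction uses two lemmata, proved in Sections~\ref{sec:small} and~\ref{sec:intervals}. The first supplies the region in which points may be deleted.

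\begin{lemma}\label{lem:small}
For $k\ge1$ and $2^{-k}\le\delta\le1/2$, there are $m=O(k)$ and a $k$-balanced polyhedral set $U\subseteq\R^m$, defined by $2^{O(k)}$ halfspaces, with $\gamma(U)=\delta$ and $\GSA(U)=O(\delta\sqrt k)$.
\end{lemma}

This is optimal, since \eqref{eq:tail} and Fact~\ref{fact:ns} give $\delta(1-\delta)\le2\GSA(U)/\sqrt k$ for every $k$-balanced $U$ of mass $\delta$. The second lemma supplies the binary digits.

\begin{lemma}\label{lem:intervals}
Let $k\ge1$ and let $f:\R\to[e^{-\sqrt k},1-e^{-\sqrt k}]$ be measurable. There is a union $T$ of $O(k)$ intervals such that $\E[\1_Tp]=\E[fp]$ whenever $\deg p\le k$, and $\GSA_t(T)=O(\sqrt k)$ for all $|t|\le1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:set}]
Put $\delta=2w\eps=6\alpha\eps\le1/2$ and take $U\subseteq\R^m$ from Lemma~\ref{lem:small}. Lemma~\ref{lem:intervals} with $f\equiv1/2$ gives a $k$-balanced set $B\subseteq\R$ of mass $1/2$ and surface area $O(\sqrt k)$. For $z\in\R^M$ and $|x|\le w$, define
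\[
F(z)=2^{-M}+\sum_{j=1}^M2^{-j}\1_B(z_j),\qquad s(x)=\frac{1-e^{-\eps(x+w)}}{\delta}\in[0,1].
\]
Let $n=m+M$ and
\[
S^*=\big([-w,w]\times\R^m\times\R^M\big)\setminus\big\{(x,y,z):\ y\in U,\ F(z)\le s(x)\big\}.
\]
The function $s$ is increasing and $F$ takes $2^M$ values. So $S^*$ is polyhedral, with the stated number of halfspaces. Under $\gamma$, the variable $F$ is uniform on $\{i2^{-M}:1\le i\le2^M\}$. Hence $\bar s(x):=\gamma(F\le s(x))$ satisfies $0\le s(x)-\bar s(x)\le2^{-M}$.

\emph{Item 1.} For fixed $x$, the deleted set is a disjoint union of products $U\times B_1\times\dots\times B_M$ with $B_j\in\{B,\R\setminus B\}$. The slice of $S^*$ at $x$ is therefore $k$-balanced. Its mass is $1-\delta\bar s(x)\ge1/2$, so $\chi^2(A_x,\gamma)=(1-\delta\bar s(x))^{-1}-1\le1$.

\emph{Item 2.} Since $1-\delta s(x)=e^{-\eps(x+w)}$, the unnormalized density of $x$ on $[-w,w]$ is
\begin{equation}\label{eq:marginal}
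\phi(x-\eps)(1-\delta\bar s(x))=e^{-\eps w-\eps^2/2}\phi(x)(1+\xi(x)),\qquad\xi=\frac{\delta(s-\bar s)}{1-\delta s}\in[0,2^{-M}].
\end{equation}
Thus $R$ is $1+\xi$ divided by a constant in $[1,1+2^{-M}]$.

\emph{Item 3.} By concavity, $2\Phi(3\alpha)-1\ge(2\Phi(2.7)-1)\alpha/0.9\ge1.1\alpha$. Also $e^{-\eps w-\eps^2/2}\ge0.92$. The integral of \eqref{eq:marginal} is therefore at least $\alpha$.

\emph{Item 4.} Apply \eqref{eq:slice} to the blocks $x,y,z_1,\dots,z_M$. For every $t$, the event $|x|\le w$ has probability at most $w$ under $\cN(t,1)$.
\begin{itemize}
\item Each $x$-slice is an interval, because $s$ is monotone. These slices contribute at most $2\phi(0)<0.8$.
\item A $y$-slice is empty if $|x|>w$, and is $\R^m$ or $\R^m\setminus U$ otherwise. These slices contribute at most $w\,\GSA(U)=O(w\delta\sqrt k)$.
\item Let $F_j$ be $F$ with the term $2^{-j}\1_B(z_j)$ omitted. A $z_j$-slice equals $B$ if $|x|\le w$, $y\in U$ and $F_j\in(s(x)-2^{-j},s(x)]$. Otherwise it is empty or all of $\R$. The variable $F_j$ is uniform on $2^{M-1}$ multiples of $2^{-M}$, and the interval contains $2^{M-j}$ multiples. These slices thus contribute at most $w\delta\,2^{1-j}\GSA(B)$.
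\end{itemize}
Summing over $j$, the total is at most $0.8+O(w\delta\sqrt k)=0.8+O(\alpha^2\eps\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $k=\lfloor c_1K\rfloor$ and $M=\lceil k\log_2d\rceil$. Here $c_1\le1$ is an absolute constant, small enough that the bound in Item 4 is at most $0.8+0.2\Gamma\le\Gamma$. We have $K\ge(\alpha\eps)^{-2}\ge c^{-2}$ and $d\ge K^{1/c}$. So, for small $c$, both $k$ and $d$ are large, $2^{-k}\le6\alpha\eps$, and $n=O(k\log d)<(d-1)^{1/10}$. Let $\cV\subseteq\R^{n\times(d-1)}$ be the set from Fact~\ref{fact:hidden}, and define
\[
S_0=[-w,w]\times\R^{d-1},\qquad S_V=\{(x,u)\in\R\times\R^{d-1}:(x,Vu)\in S^*\}.
\]
The slab $S_0$ has $\gamma$-mass at least $\alpha$ and surface area less than $0.8$. By rotation invariance, $S_V$ inherits Items 3 and 4. Hence $D_0$ and all $P_V$ lie in $\cF(\Gamma,\alpha)$.

Conditionally on $x$, the vector $u$ has law $\gamma$ under $D_0$ and law $P_{A_x,V}$ under $P_V$. Taking expectations over $x\sim\cN(0,1,[-w,w])$, we obtain
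\[
\chi_{D_0}(P_V,P_{V'})=\E_x\big[(R(x)-1)^2\big]+\E_x\big[R(x)^2\,\chi_\gamma(P_{A_x,V},P_{A_x,V'})\big].
\]
By Items 1 and 2 and Fact~\ref{fact:hidden},
\begin{equation}\label{eq:corr}
|\chi_{D_0}(P_V,P_{V'})|\le4^{-M}+2\|V'V^\top\|_\op^{k+1}\le
\begin{cases}3,&V=V',\\ \kappa:=d^{-k/20},&V\ne V'.\end{cases}
\end{equation}
Since $k\le d^c$ and $c$ is small, $\kappa|\cV|/3=2^{d^{\Omega(1)}}$. Fact~\ref{fact:sq} now gives the SQ lower bound.

It remains to bound the VC dimension. Whether a fixed point lies in $S_V$ is determined by the signs of $N=d^{O(k)}$ affine functions of the $q=n(d-1)$ entries of $V$. For $t\ge q$, a list of $tN$ affine functions on $\R^q$ has at most $(2etN/q)^q$ sign patterns. So if $t\ge q$ points are shattered, then $2^t\le(2etN/q)^q$. This gives $t=O(q\log N)=O(dk^2\log^2d)$. Adding $S_0$ raises the VC dimension by at most one.
\end{proof}

\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}

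We first partition Gaussian space into small cells with little total boundary. We then choose among the cells.

\begin{claim}\label{cl:partition}
For all sufficiently large $m$, there is a partition of $\R^m$ into polyhedral cells $Q_0,\dots,Q_N$, defined by $N=\lceil e^{3m}\rceil$ halfspaces, such that $\max_i\gamma(Q_i)\le e^{-m/32}$ and $\sum_i\GSA(Q_i)=O(\sqrt m)$.
\end{claim}

\begin{proof}
Draw independent $g_1,\dots,g_N\sim\cN(0,I_m)$ and set $L_i=\{y:\langle g_i,y\rangle\ge m\}$. For $i\ge1$ let $Q_i=L_i\setminus\bigcup_{j<i}L_j$, and let $Q_0$ be the uncovered region. A point of norm $r$ lies in each $L_i$ independently with probability $\pi(r)=1-\Phi(m/r)$.

We first bound the masses. With probability at least $1-Ne^{-9m/2}=1-o(1)$, all the $g_i$ have norm at most $4\sqrt m$. In that case $\gamma(L_i)\le1-\Phi(\sqrt m/4)\le e^{-m/32}$ for every $i$. Next, $\gamma(|y|\le\sqrt m/2)\le e^{-m/4}$, and $\pi(r)\ge e^{-5m/2}$ for $r\ge\sqrt m/2$. Therefore
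\[
\E_g[\gamma(Q_0)]\le e^{-m/4}+\exp(-e^{m/2}).
\]
By Markov's inequality, $\gamma(Q_0)\le e^{-m/32}$ with probability $1-o(1)$.

Now let $a_i$ be the Gaussian area of the $i$-th cut $\partial L_i\setminus\bigcup_{j<i}L_j$. Each cut splits the region not yet covered into two parts, so $\sum_i\GSA(Q_i)\le2\sum_ia_i$. Write $r=|y|$. The variable $\langle g_i,y\rangle$ has density $\phi(m/r)/r$ at the value $m$. The coarea (Kac--Rice) formula and independence give
\[
\E_g[a_i]=\int(1-\pi(r))^{i-1}\,\frac{\phi(m/r)}{r}\,\E\big[\,|g_i|\;\big|\;\langle g_i,y\rangle=m\big]\,d\gamma(y).
\]
Under the conditioning, $g_i$ has component $m/r$ along $y$ and is standard Gaussian orthogonally to $y$. So the conditional expectation is at most $m/r+\sqrt m$. We sum the geometric series and use the bound $\phi(t)\le(1+t)(1-\Phi(t))$, valid for $t\ge0$:
\[
\sum_i\E_g[a_i]\le\int\frac1r\Big(1+\frac mr\Big)\Big(\frac mr+\sqrt m\Big)d\gamma(y)=O(\sqrt m).
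\]
The last step uses $\E[r^{-j}]=O(m^{-j/2})$ for $1\le j\le3$, which follows from $\E[r^{-4}]=1/((m-2)(m-4))$. By Markov's inequality, the surface area bound holds with probability at least $1/2$. So some outcome satisfies all the requirements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Apply Claim~\ref{cl:partition} with $m=bk$, for a large integer constant $b$. Consider the linear program
\[
\min_{\lambda\in[0,1]^{N+1}}\ \sum_i\lambda_i\GSA(Q_i)\qquad\text{subject to}\quad\sum_i\lambda_i\E[\1_{Q_i}p]=\delta\E[p]\quad(\deg p\le k).
\]
The constant vector $\lambda\equiv\delta$ is feasible, so the optimum is $O(\delta\sqrt k)$. There are $\binom{m+k}{k}\le(e(b+1))^k$ equations, one for each monomial. An optimal vertex $\lambda$ therefore has at most this many coordinates in $(0,1)$.

One more coordinate handles these fractional cells. For each $i$, choose a $k$-balanced set $W_i\subseteq\R$ of mass $\lambda_i$ as follows. If $\lambda_i\in\{0,1\}$, take $\emptyset$ or $\R$. Otherwise use Fact~\ref{fact:mk} with $f\equiv\lambda_i$, so that $\GSA(W_i)\le k+1$. Define
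\[
U=\bigcup_iQ_i\times W_i\subseteq\R^{m+1}.
\]
This set is defined by $2^{O(k)}$ halfspaces. For polynomials $p(y)$ and $q(t)$ of degree at most $k$,
\[
\E[\1_U\,p(y)q(t)]=\sum_i\E[\1_{Q_i}p]\,\lambda_i\E[q]=\delta\E[p]\E[q].
\]
So $U$ is $k$-balanced and has mass $\delta$. Finally, \eqref{eq:product} gives
\[
\GSA(U)\le\sum_i\lambda_i\GSA(Q_i)+(k+1)\,(e(b+1))^k\,e^{-bk/32}.
\]
For large $b$, the last term is at most $2^{-k}\le\delta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:intervals}}\label{sec:intervals}

A direct use of Fact~\ref{fact:mk} gives no control on where the $k+1$ endpoints lie. We instead round $f$ on dyadic shells, from the origin outwards. At distance $R$ we match only $O(R\sqrt k)$ moments, and we move the resulting error further out. The next claim shows that this changes $f$ very little.

\begin{claim}\label{cl:local}
There is an absolute constant $C_1\ge5$ such that the following holds for $1\le R\le2\sqrt k$ and $J=\lceil C_1R\sqrt k\rceil$. For each polynomial $p$ of degree at most $k$, there is a polynomial $\tilde p$ of degree at most $J$ with
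\[
\sup_{[-R,R]}|p-\tilde p|\le2^{-J}\int_{|x|>R}|p|\,d\gamma.
\]
\end{claim}

\begin{proof}
Normalize $\|p\|_1=1$ and put $a=2C_F\sqrt k$. Fact~\ref{fact:freud} gives $\E[\sum_{j\ge0}a^{-j}|p^{(j)}|]\le2$. Since $\gamma([-1,1])>2/3$, some $x_0\in[-1,1]$ satisfies $|p^{(j)}(x_0)|\le3a^j$ for all $j$. Let $\tilde p$ be the degree-$J$ Taylor polynomial of $p$ at $x_0$. For large $C_1$,
\begin{equation}\label{eq:taylor}
\sup_{[-2R,2R]}|p-\tilde p|\le3\sum_{j>J}\frac{(3Ra)^j}{j!}\le3\sum_{j>J}\Big(\frac{6eC_F}{C_1}\Big)^j\le10^{-4J}.
\end{equation}
This proves the claim if $\int_{|x|>R}|p|\,d\gamma\ge1/2$.

Otherwise $\sup_{[-R,R]}|p|\ge1/2$, and hence $\sup_{[-R,R]}|\tilde p|\ge1/4$. The substitution $u=2x/R-3$ maps $[R,2R]$ to $[-1,1]$ and $[-R,R]$ to $[-5,-1]$. Expand $\tilde p$ in Legendre polynomials of $u$, and let $\beta$ be the average of $|\tilde p|$ over $[R,2R]$. The $j$-th coefficient has absolute value at most $(2j+1)\beta$. The $j$-th Legendre polynomial is bounded by $10^j$ on $[-5,-1]$. Thus
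\[
1/4\le(J+1)^210^J\beta\le40^J\beta.
\]
Also $\phi(2R)\ge e^{-J}$, since $2R^2\le4R\sqrt k\le J-1$. Together with \eqref{eq:taylor}, this gives
\[
\int_{|x|>R}|p|\,d\gamma\ge R\,\phi(2R)\,(\beta-10^{-4J})\ge\tfrac18(40e)^{-J}\ge2^J10^{-4J}.
\]
Comparing with \eqref{eq:taylor} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:intervals}]
Let $R_{-1}=0$ and $R_i=2^i$ for $0\le i\le n$, where $n$ is the least integer with $2^n\ge\sqrt k$. Put $J_i=\lceil C_1R_i\sqrt k\rceil$, so that $\sum_i2^{-J_i}<e^{-\sqrt k}$. We construct functions $f_{-1}=f,f_0,\dots,f_n$ with three properties:
\begin{itemize}
\item $\E[f_ip]=\E[fp]$ whenever $\deg p\le k$;
\item $f_i$ is the indicator of a union of intervals on $|x|<R_i$;
\item $|f_i-f|\le\sum_{j=0}^i2^{-J_j}$ on $|x|>R_i$, so that $0<f_i<1$ there.
\end{itemize}
Given $f_{i-1}$, apply Fact~\ref{fact:mk} with degree $J_i$ on each of the two intervals of the shell $R_{i-1}<|x|<R_i$. Let $g$ equal the resulting indicator on the shell and equal $f_{i-1}$ elsewhere. For $\deg p\le k$, Claim~\ref{cl:local} gives
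\[
\big|\E[(f_{i-1}-g)p]\big|=\big|\E[(f_{i-1}-g)(p-\tilde p)]\big|\le2^{-J_i}\int_{|x|>R_i}|p|\,d\gamma.
\]
By the Hahn--Banach theorem, there is a function $h$ supported on $|x|>R_i$, with $|h|\le2^{-J_i}$, such that $\E[hp]=\E[(f_{i-1}-g)p]$ for all these $p$. Then $f_i=g+h$ has the three properties.

Finally, round $f_n$ on the two half-lines $|x|>R_n$, using Fact~\ref{fact:mk} with degree $k$. The result is a set $T$ with the required moments. It has $O(2^i\sqrt k)$ endpoints in the closure of the $i$-th shell and $O(k)$ endpoints beyond $R_n$. So it has $O(k)$ endpoints in all. For $|t|\le1$,
\[
\GSA_t(T)\le\sum_{i=0}^nO(2^i\sqrt k)\,\phi\big(\max\{R_{i-1}-1,0\}\big)+O(k)\,\phi(\sqrt k-1)=O(\sqrt k).\qedhere
\]
\end{proof}

\section{SQ Lower Bound For Unions of Rectangles}\label{sec:rect}

In this section the null hypothesis is the untruncated $\cN(0,I)$, as in \cite{DKPZ24}.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
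It suffices to use $O(k)^r$ rectangles, since we may then divide $k$ by an absolute constant. Put $\eps'=3\eps$ and $\theta=b\,k^{-1/(2r-2)}$, where $b=b(r)>0$ is small. The hypothesis on $k$ gives $\eps\sqrt k\le c\,k^{-r/(2r-2)}=c\,b^{-r}\theta^r$. So, for small enough $c$,
\[
e^{C_F\eps'\sqrt k}-1\le\theta^r/2,\qquad\eps'\le\theta\le1/4,\qquad e^{-\sqrt k}\le\theta/2.
\]
For $\deg p\le k$, Taylor's formula and Fact~\ref{fact:freud} give
\[
\big|\E[p(x-\eps')]-\E[p(x)]\big|\le\sum_{j\ge1}\frac{(C_F\eps'\sqrt k)^j}{j!}\|p\|_1\le\frac{\theta^r}{2}\|p\|_1.
\]
By the Hahn--Banach theorem, there is $h$ with $|h|\le\theta^r/2$ and $\E[(1+h)p]=\E[p(x-\eps')]$ for all these $p$. In particular $\E[h]=0$. Define $f$ by
\[
1-\theta^{r-1}f=(1-\theta^r)(1+h).
\]
Then $\theta/2\le f\le3\theta/2$ and $\E[f]=\theta$. Apply Lemma~\ref{lem:intervals} to $f$ to get a set $T$, and to the constant $\theta$ to get a set $W$. Let $S'=\R^r\setminus(T\times W^{r-1})$, which is the complement of a union of $O(k)^r$ rectangles. For polynomials $p$ on $\R$ and $q$ on $\R^{r-1}$ of degree at most $k$,
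\[
\E[\1_{S'}\,p(x)q(y)]=\E[(1-\theta^{r-1}f)p]\,\E[q]=(1-\theta^r)\,\E[p(x-\eps')]\,\E[q].
\]
Hence $A=\cN(\eps'e_1,I,S'+\eps'e_1)$ matches the moments of $\gamma$ up to degree $k$. Its truncation set has mass $1-\theta^r\ge3/4$, and $\chi^2(A,\gamma)\le(4/3)^2e^{\eps'^2}\le3$.

For $t\in\{0,-\eps'\}$, the mass of $T$ under $\cN(t,1)$ is at most $\theta+\eps'\le2\theta$. So \eqref{eq:product} gives
\[
\GSA_{te_1}(S')=O(r\theta^{r-1}\sqrt k)=O(rb^{r-1})\le1.
\]
These two values of $t$ bound the surface area of $S'+\eps'e_1$ under the target Gaussian and under $\gamma$. Thus every $P_{A,V}$ is an admissible instance whose mean parameter has norm $3\eps$. An estimator with error $\eps$ distinguishes these instances from $\cN(0,I)$, which is also admissible. Facts~\ref{fact:hidden} and~\ref{fact:sq} with $\kappa=d^{-k/20}$ complete the proof.
\end{proof}

The next proposition, proved in Appendix~\ref{app:omitted}, explains why Section~\ref{sec:lower} uses a truncated null.

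\begin{proposition}\label{prop:barrier}
Let $\Gamma\ge1$ and $0<|\mu|=\eps\le1$. If $\cN(\mu,I,S)\in\cF(\Gamma,1/2)$ matches the moments of $\cN(0,I)$ up to degree $k$, then $k=O(\Gamma/\eps)$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

It suffices to achieve error $O(\eps)$ and then rescale $\eps$. Let $D=\cN(\mu,I,S)$, and let $Z\ge\alpha$ be the mass of $S$. Set
\[
k=\lceil K\rceil,\qquad\lambda=\alpha^2\eps\ge\Gamma/\sqrt k.
\]
The symbol $\Lambda$ denotes a quantity of the form $(2/\alpha)^{O(1)}$, which may change from line to line. By taking $C$ large, we make $\Lambda\eps^{a}$ as small as needed for each fixed $a>0$ that occurs below. Note also that $\poly(1/\lambda)\le d^{O(k)}$.

The algorithm computes a sequence of estimates. After each one it translates the coordinates so that the current estimate is the origin. This preserves $\cF(\Gamma,\alpha)$, and $|\mu|$ is then the current error. In the current coordinates, let
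\[
f=\frac{dD}{d\gamma}=Z^{-1}\1_S\,\omega_\mu.
\]
For $\beta=(\beta_0,\beta')\in\R\times\R^d$, let $\ell_\beta(x)=\beta_0+\langle\beta',x\rangle$. We use two standard facts, both proved in Appendix~\ref{app:omitted}.

\begin{fact}\label{fact:anti}
If $|\beta|=1$ and $0<t\le1/4$, then $\gamma(|\ell_\beta|\le t)\le2t$. Consequently $\E[\1_A|\ell_\beta|]\ge\gamma(A)^2/8$ for every measurable $A$.
\end{fact}

\begin{fact}[$L^1$ regression]\label{fact:lad}
Let $(u,y)\in\R^{d+1}\times\R$ be random. Suppose that $\E|u|^2\le B$, that $\E|\langle\beta,u\rangle|\ge\kappa$ for all unit vectors $\beta$, and that $\E|y-\langle\beta^*,u\rangle|\le\xi$. From $O(B/\kappa^2)$ independent copies of $(u,y)$, a linear program finds $\hat\beta$ such that $|\hat\beta-\beta^*|=O(\xi/\kappa)$ with probability $0.99$.
\end{fact}

\subsection{Approximating the Density}

Suppose $\E_D[g^2]\le B$. Clipping $g$ to $[-B/\zeta,B/\zeta]$ changes its mean by at most $\zeta$. So one query of tolerance $\zeta^2/B$ determines $\E_D[g]$ to within $2\zeta$.

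The first estimate is the mean of $D$, computed to error $1$. With samples, we average $O(d/\alpha)$ points, which succeeds with probability $0.99$. With queries, we use the preceding observation and $\E_D[x_i^2]\le(1+d^{2K})/\alpha$. For a unit vector $v$ and $t>0$, Jensen's inequality gives $\exp(t\E_D\langle v,x-\mu\rangle)\le e^{t^2/2}/\alpha$. Hence $|\E_D[x]-\mu|\le\sqrt{2\log(1/\alpha)}$. From now on we may assume $|\mu|^2=O(\log(2/\alpha))$, and therefore $\|f\|_2\le\Lambda$.

Let $H$ be one of the at most $(d+1)^k$ orthonormal Hermite polynomials of degree at most $k$. Hypercontractivity gives $\E_D[H^2]\le\|f\|_2\|H\|_4^2\le3^k\Lambda$, and $\E_D[H]$ is the corresponding coefficient of $f$. So $d^{O(k)}$ queries of tolerance $d^{-O(k)}$ yield a polynomial $p$ of degree at most $k$ with
\[
\|p-f^{\le k}\|_2\le\lambda.
\]
We recompute $p$ after each translation. The remaining steps access $D$ only through $p$.

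\begin{claim}\label{cl:density}
For every $q\ge2$, we have $\|p-f\|_2^2\le O(Z^{-2})\,e^{O(q|\mu|^2)}\lambda^{1-1/q}$.
\end{claim}

\begin{proof}
Let $\rho=1-1/k$. Let $\mathbb P$ be the law of a $\rho$-correlated standard Gaussian pair $(X,Y)$, and let $\mathbb P'$ be its translate by $(\mu,\mu)$. Let $\mathcal E$ be the event $\1_S(X)\ne\1_S(Y)$. Fact~\ref{fact:ns} gives $\mathbb P'(\mathcal E)\le2\lambda$. Pointwise,
\[
Z^2(f(X)-f(Y))^2\le2\,\omega_\mu(X)^2\1_{\mathcal E}+2(\omega_\mu(X)-\omega_\mu(Y))^2.
\]
The second term has $\mathbb P$-expectation $4(e^{|\mu|^2}-e^{\rho|\mu|^2})\le4|\mu|^2e^{|\mu|^2}/k$, and $1/k\le\lambda$. For the first term, note that
\[
\frac{d\mathbb P}{d\mathbb P'}=\exp\Big(\frac{|\mu|^2-\langle\mu,X+Y\rangle}{1+\rho}\Big).
\]
So $\omega_\mu(X)^2\frac{d\mathbb P}{d\mathbb P'}=e^G$, where under $\mathbb P'$ the variable $G$ is Gaussian with mean and variance $O(|\mu|^2)$. H\"older's inequality gives $\E_{\mathbb P'}[e^G\1_{\mathcal E}]\le e^{O(q|\mu|^2)}(2\lambda)^{1-1/q}$. The claim now follows from \eqref{eq:tail} and $\|p-f^{\le k}\|_2\le\lambda$.
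\end{proof}

\subsection{A Warm Start}

\begin{lemma}\label{lem:warm}
If $|\mu|^2=O(\log(2/\alpha))$, then from $p$ one can estimate $\mu$ to error $\eps^{1/10}$, with probability $0.99$, in time $d^{O(k)}$.
\end{lemma}

\begin{proof}
Let $p_+=\max\{p,0\}$. Claim~\ref{cl:density} with $q=2$ gives $\|p_+-f\|_2\le\|p-f\|_2\le\Lambda\eps^{1/4}$. With the convention $0\log0=0$, we have $f\log f=f\ell_{\beta^*}$ for $\beta^*=(-\log Z-|\mu|^2/2,\ \mu)$. Draw $X\sim\gamma$ and set
\[
u=p_+(X)\,(1,X),\qquad y=p_+(X)\log p_+(X).
\]
We check the hypotheses of Fact~\ref{fact:lad}. Hypercontractivity gives $\E|u|^2\le d^{O(k)}$.

For a unit vector $\beta$, the coefficient vector of $\ell_\beta(\mu+\cdot)$ has norm at least $1/(1+|\mu|)$. Fact~\ref{fact:anti} with $A=S-\mu$ then gives
\[
\E|\langle\beta,u\rangle|\ge\E_D|\ell_\beta|-\|p_+-f\|_2\ge\frac{Z}{8(1+|\mu|)}-\Lambda\eps^{1/4}\ge\frac1\Lambda.
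\]

Integrating $|1+\log t|\le t^{-1/2}+t$ shows that $|a\log a-b\log b|\le2|a-b|^{1/2}+|a-b|(a+b)$ for $a,b\ge0$. By the Cauchy--Schwarz inequality,
\[
\E|y-\langle\beta^*,u\rangle|\le\|p_+\log p_+-f\log f\|_1+\|p_+-f\|_2\,|\beta^*|\le\Lambda\eps^{1/8}.
\]
So the last $d$ coordinates of $\hat\beta$ estimate $\mu$ to error $\Lambda\eps^{1/8}\le\eps^{1/10}$.
\end{proof}

\subsection{Refining the Estimate}

\begin{lemma}\label{lem:refine}
If $|\mu|\le\eta\le\eps^{1/10}$, then from $p$ one can estimate $\mu$ to error $O(\eps+\eta^2/\alpha^2)$, with probability $0.99$, in time $d^{O(k)}$.
\end{lemma}

\begin{proof}
\emph{Learning the set.} Use Claim~\ref{cl:density} with $q=\log(1/\lambda)\le2\log(1/\eps)$. Since $q\eta^2=O(1)$, we get $\|p-f\|_2^2=O(\lambda/Z^2)=O(\eps)$. Next, $\|\omega_\mu-1\|_2=O(\eta)$ and $\E[\1_S\omega_\mu]=Z$. These imply $\gamma(S)=Z\pm O(\eta)$ and $Z\|f\|_2^2=1\pm O(\eta/\alpha)$. Hence $Z\|p\|_2^2\in[0.8,1.2]$. Define
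\[
\hat S=\{x:\ p(x)\ge\|p\|_2^2/2\}.
\]
The threshold lies in $[0.4/Z,0.6/Z]$. So at each point of $S\triangle\hat S$, either $|p-f|\ge0.2/Z$ or $\omega_\mu\le0.8$. By Chebyshev's inequality,
\[
\gamma(S\triangle\hat S)=O(\lambda+\eta^2),\qquad\text{and therefore}\qquad\gamma(\hat S)\ge Z/2.
\]
Let $\beta^*=(1,\mu)/Z$. We have $\|\omega_\mu-1-\langle\mu,x\rangle\|_2=O(\eta^2)$ and $|1+\langle\mu,x\rangle|\le2+\langle\mu,x\rangle^2$. It follows that
\begin{equation}\label{eq:l1}
\|f-\1_{\hat S}\ell_{\beta^*}\|_1=O\big((\lambda+\eta^2)/Z\big).
\end{equation}

\emph{Smoothing.} Let $\sigma=\alpha/10$ and $\rho=\sqrt{1-\sigma^2}$. Then $\rho^k\le\exp(-1/(200\alpha^2\eps^2))$, so
\begin{equation}\label{eq:smooth}
\|\OU(p-f)\|_2\le\lambda+\rho^k\|f\|_2\le2\lambda.
\end{equation}
Let $N=\lceil\lambda^{-2}\rceil$. Draw independent $X,G_1,\dots,G_N\sim\gamma$, put $Y_i=\rho X+\sigma G_i$, and set
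\[
u=\frac1N\sum_{i=1}^N\1_{\hat S}(Y_i)\,(1,Y_i),\qquad y=\OU p(X).
\]
This pair can be sampled in time $d^{O(k)}$, since $\OU p$ is an explicit polynomial.

\emph{Regression.} We again check the hypotheses of Fact~\ref{fact:lad}. Clearly $\E|u|^2\le d+1$. Given $X$, the variable $\langle\beta,u\rangle$ has mean $\OU(\1_{\hat S}\ell_\beta)(X)$, and its expected conditional variance is at most $|\beta|^2/N$. By \eqref{eq:l1} and \eqref{eq:smooth},
\[
\E|y-\langle\beta^*,u\rangle|\le2\lambda+\|f-\1_{\hat S}\ell_{\beta^*}\|_1+\lambda|\beta^*|=O\big((\lambda+\eta^2)/Z\big).
\]
For a unit vector $\beta$, let $\psi(x)=\sgn(\rho\beta_0+\langle\beta',x\rangle)$. Then
\[
\OU\psi(x)=\E_G\big[\sgn(\rho\ell_\beta(x)+\sigma\langle\beta',G\rangle)\big].
\]
This has the sign of $\ell_\beta(x)$. Its absolute value is at least $2\Phi(1)-1>1/2$ when $|\ell_\beta(x)|\ge Z/8$, because $\rho Z/8\ge\sigma$. By Fact~\ref{fact:anti}, that condition holds on a subset of $\hat S$ of mass at least $Z/4$. Jensen's inequality and self-adjointness now give
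\[
\E|\langle\beta,u\rangle|\ge\E\big[\psi\,\OU(\1_{\hat S}\ell_\beta)\big]=\E\big[\1_{\hat S}\,\ell_\beta\,\OU\psi\big]\ge Z^2/64.
\]
Fact~\ref{fact:lad} therefore returns $\hat\beta$ with
\[
|Z\hat\beta-(1,\mu)|=O\big((\lambda+\eta^2)/Z^2\big)=O(\eps+\eta^2/\alpha^2).
\]
This is at most $1/2$, so the estimate $\hat\beta'/\hat\beta_0$ has the claimed error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:warm} once and then Lemma~\ref{lem:refine} six times. For $\eta\le\eps^{1/10}$, the error bound of Lemma~\ref{lem:refine} is at most $\max\{C_2\eps,\eta^{3/2}\}$, for an absolute constant $C_2$. Since $(3/2)^6>10$, the final error is at most $C_2\eps$. The seven regressions all succeed with probability at least $0.93$. In the sample model, the first estimate fails with probability at most $0.01$, and $d^{O(k)}$ fresh samples per query answer all queries correctly with probability $0.99$.
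\end{proof}

\appendix
\section*{Appendix}

\section{Additional Preliminaries}\label{app:prelims}

\begin{proof}[Proof of Fact~\ref{fact:mk}]
We may assume that $J$ has positive length. On polynomials of degree at most $k+1$, define $\Psi(q)=\int_J(\max\{q,0\}-fq)\,d\gamma$. This functional is continuous, positively homogeneous, and positive for $q\ne0$. It therefore attains its minimum over monic polynomials of degree $k+1$, say at $q$. Since $q\ne0$ almost everywhere, we may differentiate under the integral in any direction $p$ of degree at most $k$. This gives $\int_J(\1_{\{q>0\}}-f)p\,d\gamma=0$. Take $T=J\cap\{q>0\}$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:sq}]
Fix a query $f$. Suppose that $t$ indices $V$ satisfy $|\E_{P_V}f-\E_Df|>2\sqrt\kappa$, and let $s_V$ be the signs of these differences. Summing over these indices and using the Cauchy--Schwarz inequality,
\[
4\kappa t^2\le\E_D\Big[\Big(\sum_Vs_V\Big(\frac{dP_V}{dD}-1\Big)\Big)^2\Big]\le3t+\kappa t^2.
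\]
So $t\le1/\kappa$. Now answer every query with its mean under $D$. For each setting of the algorithm's randomness, $q$ such answers are valid for all but $q/\kappa$ of the $P_V$. For uniformly random $V$, the probabilities of accepting the null under $D$ and under $P_V$ can thus be made to differ by at most $q/(\kappa|\cV|)$. A correct algorithm needs a difference of at least $1/3$.
\end{proof}

\section{Omitted Proofs from Sections~\ref{sec:rect} and~\ref{sec:upper}}\label{app:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
After an isometry, we may assume that $\cN(0,I,S)$ matches $k$ moments with $\cN(\eps e_1,I)$, where $Z=\gamma(S)\ge1/2$ and $\GSA(S)\le\Gamma$. Then $\1_S^{\le k}=Z\omega_{\eps e_1}^{\le k}$. By \eqref{eq:tail} and Fact~\ref{fact:ns}, $Z=\|\1_S\|_2^2\le Z^2e^{\eps^2}+2\Gamma/\sqrt k$. Hence
\[
1-Ze^{\eps^2}\le4\Gamma/\sqrt k.
\]
We may assume $j=\lfloor k/2\rfloor\ge9$. Let $p=(H_j(x_1)+H_{j-1}(x_1))^2/2$, where the $H_i$ are the orthonormal Hermite polynomials. Then $p\ge0$, $\E[p]=1$ and $\E[x_1p]=\sqrt j$. By Jensen's inequality,
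\[
1\ge\E[\1_Sp]=Z\E[p\,\omega_{\eps e_1}]\ge Ze^{\eps\sqrt j-\eps^2/2}.
\]
Therefore $1/2\le Ze^{\eps^2}\le e^{-\eps\sqrt j/2}$, which implies $1-Ze^{\eps^2}\ge\eps\sqrt j/4$. Comparing the two bounds gives $\eps\sqrt{jk}\le16\Gamma$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:anti}]
The variable $\ell_\beta$ has law $\cN(\beta_0,|\beta'|^2)$, and the case $\beta'=0$ is trivial. If $|\beta'|\ge1/\sqrt2$, its density is everywhere below $1$. Otherwise $|\beta_0|\ge1/\sqrt2$, so $[-1/4,1/4]$ lies at distance at least $0.45$ from the mean. The density there is at most $\sup_{s>0}s\phi(s)/0.45<1$. For the second assertion, take $t=\gamma(A)/4$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:lad}]
Let $\widehat{\mathbf E}$ denote the average over $N$ copies, and let $\hat\beta$ minimize $\widehat{\mathbf E}|y-\langle\beta,u\rangle|$. Symmetrization and the contraction principle give
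\[
\E\sup_{|\beta|=1}\Big|\widehat{\mathbf E}|\langle\beta,u\rangle|-\E|\langle\beta,u\rangle|\Big|\le4\sqrt{B/N}.
\]
Take $N$ to be a large multiple of $B/\kappa^2$. By Markov's inequality, with probability $0.99$ the supremum is at most $\kappa/2$ and $\widehat{\mathbf E}|y-\langle\beta^*,u\rangle|\le200\xi$. In that case,
\[
\tfrac\kappa2|\hat\beta-\beta^*|\le\widehat{\mathbf E}|\langle\hat\beta-\beta^*,u\rangle|\le2\,\widehat{\mathbf E}|y-\langle\beta^*,u\rangle|\le400\xi.\qedhere
\]
\end{proof}

\section{Lower Bounds for Low-Degree Polynomial Tests}\label{app:lowdeg}

As in \cite{BBH+21}, the correlation bound \eqref{eq:corr} also limits low-degree tests.

\begin{theorem}
In the setting of Theorem~\ref{thm:test}, there is $N_0=d^{\Omega(K)}$ such that the following holds for all $N\le N_0$. Let $\mathbb Q=D_0^{\otimes N}$, and let $\mathbb P$ be the uniform mixture of the distributions $P_V^{\otimes N}$. Every polynomial $p$ of degree at most $d^c$ in the $N$ samples satisfies $|\E_{\mathbb P}[p]-\E_{\mathbb Q}[p]|\le\sqrt{\mathbf{Var}_{\mathbb Q}[p]}$.
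\end{theorem}

\begin{proof}
Let $\ell=\lfloor d^c\rfloor$, $N_0=1/(3\kappa)$ and $g_V=\frac{dP_V}{dD_0}-1$. Then
\[
\frac{d\mathbb P}{d\mathbb Q}-1=\sum_{\emptyset\ne J\subseteq\{1,\dots,N\}}\E_V\prod_{i\in J}g_V(x_i).
\]
The summands are orthogonal in $L^2(\mathbb Q)$. Those with $|J|>\ell$ are orthogonal to $p$, because each monomial of $p$ involves at most $\ell$ samples. By \eqref{eq:corr}, the sum of the remaining terms has squared norm
\[
\sum_{t=1}^{\ell}\binom Nt\E_{V,V'}\big[\chi_{D_0}(P_V,P_{V'})^t\big]\le\sum_{t\ge1}(N\kappa)^t+\frac{\ell\,(3N)^\ell}{|\cV|}\le1.
\]
The last step uses $(3N)^\ell\le d^{\,d^{2c}}$, $|\cV|=2^{d^{\Omega(1)}}$ and the smallness of $c$. The Cauchy--Schwarz inequality, applied to $p-\E_{\mathbb Q}[p]$, completes the proof.
\end{proof}

\end{document}
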